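\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\simplexcategory}{\boldsymbol{\Delta}}
\newcommand{\Deltainert}{\simplexcategory_{\mathrm{inert}}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{taller}[lemma]{$\!\!$}
\newenvironment{blanko}[1]
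{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}

\begin{document}

\title{Not every graded Hopf algebra is combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a connected graded Hopf algebra, finitely generated in degrees
$1$ and $2$, which has no homogeneous basis with nonnegative structure
constants. Hence no graded decomposition space, with any multiplication given
by a span, has it as its incidence bialgebra. The failure persists after
tensoring with an arbitrary connected graded Hopf algebra. It is caused only by
the interaction of the two operations: we show that the comultiplication of
every connected graded Hopf algebra of finite type over $\Q$ is deconcatenation
of class sums in a free decomposition space of coloured graphs, and we
characterize the coalgebras that arise in this way.
\end{abstract}

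\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Background}

\noindent
{\bf Combinatorial Hopf algebras.}
The term has two meanings. For Joni and Rota~\cite{JR}, a Hopf algebra of
combinatorics has a basis of objects, and its structure constants count the ways
of assembling these objects and of taking them apart. For Aguiar, Bergeron, and
Sottile~\cite{ABS}, a combinatorial Hopf algebra is any connected graded Hopf
algebra of finite type equipped with a character, and no basis is mentioned.
The first meaning requires at least a {\em positive basis}: a homogeneous basis
in which multiplication and comultiplication both have nonnegative structure
constants. Since minus signs in one basis often disappear in another, it is not
obvious that this requirement excludes anything.

\bigskip

\noindent
{\bf Decomposition spaces.}
The first meaning is made precise by the decomposition spaces of G\'alvez,
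Kock, and Tonks~\cite{GKT1}, which are the $2$-Segal spaces of Dyckerhoff and
Kapranov~\cite{DK}. Here the operations are spans of spaces, and the structure
constants are homotopy cardinalities of their fibers. Many examples have been
treated in this way~\cite{GKTex}, and one would like to know how much of algebra
is within reach of the method; see the discussion in the introduction of
\cite{HKS}. A limitation that concerns the algebra itself has to hold for every
choice of basis.

\bigskip

\noindent
{\bf Deconcatenation.}
Hackney and Kock~\cite{HK} introduced free decomposition spaces, and proposed,
with many supporting examples, that they account for all comultiplications of
deconcatenation type. A standard way to get more out of such a comultiplication
is to sum over the classes of an equivalence relation. Thus the descent classes
of permutations give the noncommutative symmetric functions~\cite{MR}, and
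another partition of the permutations gives the Hopf algebra of planar binary
trees~\cite{LR1}.

\subsection*{Contributions of the present paper}

We first show that, once class sums are allowed, free decomposition spaces
account for the comultiplication of every Hopf algebra. In the following
statements, coalgebras and Hopf algebras are connected, graded, of finite type,
and defined over $\Q$.

\bigskip

{\bf Theorem.} (Cf.~Theorem~\ref{thm:classes} and Corollary~\ref{cor:hopf}.)
{\em The underlying coalgebra of any Hopf algebra is spanned by the class sums
of a partition of the $1$-simplices of a free decomposition space of coloured
graphs. A coalgebra $C$ has such a description if and only if it contains a
sequence of divided powers which is nonzero in every degree where $C$ is
nonzero.}

\bigskip

In particular every Hopf algebra has a basis in which the comultiplication
counts something, and by duality it has another in which the multiplication
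does. Our main theorem says that the two bases cannot always be the same.

\bigskip

{\bf Theorem.} (Cf.~Theorem~\ref{thm:main} and Corollary~\ref{cor:stable}.)
{\em There is a Hopf algebra $E$, generated by its elements of degree $1$ and
three elements of degree $2$, which has no positive basis, even over $\R$.
No Hopf algebra having $E$ as a retract has a positive basis.}

\bigskip

So the two meanings of `combinatorial' describe different classes of Hopf
algebras, and they still do after stabilizing by tensor products. For example,
$E\otimes\QSym$ has no positive basis, and neither has the self-dual Hopf
algebra $E\otimes E^*$. The word `retract' cannot be weakened:

\bigskip

{\bf Proposition~\ref{prop:sub}.}
{\em Every Hopf algebra is a Hopf subalgebra of one with a positive basis, and a
quotient of one with a positive basis.}

\bigskip

To prove the main theorem one has to get hold of a basis about which nothing is
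known. The key is a rigidity phenomenon (Proposition~\ref{prop:rigid}): a
{\em complex} Lie algebra generated in degree $1$, sitting in a real Hopf
algebra with a positive basis, lies in the span of the primitive basis elements.
This restricts the degrees at which certain other basis elements can be cut. We
arrange for these restrictions to imitate three lines in a plane, which is
incompatible with the distributivity of coordinate subspaces.

The closest earlier result we know is that of Lu, Yan, and Zhu~\cite{LYZ}, who
classified the finite-dimensional Hopf algebras with a positive basis in terms
of factorizations of groups. That setting is essentially disjoint from ours,
since a nontrivial connected Hopf algebra in characteristic zero is
infinite-dimensional. In the graded case there are strong restrictions when the
basis is also self-dual (Zelevinsky~\cite{Z}) or comes from a tower of algebras
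(Bergeron, Lam, and Li~\cite{BLL}). Our use of primitive basis elements and of
the absence of cancellation is modelled on~\cite{Z}. We are not aware of an
earlier example of a connected graded Hopf algebra over $\Q$ without a positive
basis.

Two limitations should be stated. The first theorem produces a subcoalgebra of
an incidence coalgebra; we do not know whether the underlying coalgebra of every
Hopf algebra is itself an incidence coalgebra. The main theorem concerns
homogeneous bases, and says nothing about bases that ignore the grading.

\section{Preliminaries}

\subsection{Graded Hopf algebras and positive bases}

\begin{blanko}{Conventions.}
Algebras, coalgebras, and Hopf algebras are $\N$-graded, connected, and
finite-dimensional in each degree. The ground field is $\Q$, unless it is said
to be $\R$. Homomorphisms preserve degree, there are no Koszul signs, and $C^*$
is the graded dual. The components of a comultiplication are denoted
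$$
\Delta_{i,j}\colon C_{i+j}\to C_i\otimes C_j .
$$
A {\em sequence of divided powers} in $C$ consists of elements $e_n\in C_n$ with
$e_0=1$ and $\Delta_{i,j}(e_{i+j})=e_i\otimes e_j$. This is the same thing as a
character of the algebra $C^*$. We call the sequence {\em full} when $e_n\neq0$
for every $n$ with $C_n\neq0$.
\end{blanko}

\begin{blanko}{Positive bases.}
A {\em positive basis} of a Hopf algebra over $\Q$ or $\R$ is a basis $\BB$ of
homogeneous elements, containing $1$, such that $bb'$ and $\Delta(b)$ have
nonnegative coefficients with respect to $\BB$ and $\BB\otimes\BB$, for all
$b,b'\in\BB$. We say that $b$ {\em occurs} in an element when its coefficient in
that element is nonzero.
\end{blanko}

\begin{blanko}{Cocycles.}
A {\em cocycle of degree $n$} in a coalgebra $C$ is a family of elements
$z_i\in C_i\otimes C_{n-i}$, for $0<i<n$, such that
\begin{equation}\label{eq:cocycle}
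(\Delta_{l,i-l}\otimes\id)(z_i)=(\id\otimes\Delta_{i-l,n-i})(z_l)
\qquad\text{for } 0<l<i<n .
\end{equation}
By coassociativity, each $h\in C_n$ gives a cocycle
$\partial h:=(\Delta_{i,n-i}h)_{0<i<n}$.
\end{blanko}

\subsection{Decomposition spaces}

\begin{blanko}{Incidence coalgebras and bialgebras.}\label{incidence}
A locally finite decomposition space $X$ has an incidence coalgebra with basis
$\pi_0X_1$. Its comultiplication is the homotopy cardinality of the span
$X_1\leftarrow X_2\to X_1\times X_1$; see \cite{GKT1,GKTex}. A grading of $X$ is
a simplicial map to the nerve of $(\N,+)$, and it makes this basis homogeneous.
A multiplication may come from a monoidal structure on $X$, or more generally
from a span $X_1\times X_1\leftarrow Y\to X_1$ whose left leg has finite fibers;
compare~\cite{Penney}. Whenever this makes the incidence coalgebra a connected
graded bialgebra, we call it an {\em incidence bialgebra} of $X$. Homotopy
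cardinalities are nonnegative, so an incidence bialgebra has a positive basis.
\end{blanko}

\begin{blanko}{Free decomposition spaces.}
Let $j\colon\Deltainert\to\simplexcategory$ be the inclusion of the inert maps
in the simplex category. A presheaf of sets $A$ on $\Deltainert$ amounts to sets
$A_k$ and maps $d_\bot,d_\top\colon A_{k+1}\to A_k$ with
$d_\bot d_\top=d_\top d_\bot$. Hackney and Kock~\cite{HK} prove that the left
Kan extension $j_!(A)$ is a M\"obius decomposition space, called {\em free}.
Its set of $1$-simplices is $\coprod_kA_k$, and the comultiplication is
$$
\Delta(a)=\sum_{i=0}^k d_\top^{\,k-i}(a)\otimes d_\bot^{\,i}(a),
\qquad a\in A_k .
$$
\end{blanko}

\section{Class sums in free decomposition spaces}

\subsection{Coloured graphs}

\begin{blanko}{The construction.}\label{graphs}
Fix a set $S$ of positive integers, and a nonempty finite set of colours
$\Omega_d$ for each $d\geq1$. A {\em coloured graph of degree $n$} consists of
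\begin{itemize}
\item a {\em colouring}, which assigns an element of $\Omega_{t-s}$ to each pair
$0\leq s<t\leq n$;
\item {\em marked} vertices $0=v_0<v_1<\cdots<v_k=n$, with all
$v_i-v_{i-1}\in S$.
\end{itemize}
When $S=\{1\}$ every vertex is marked, and these are just edge-coloured complete
graphs on an ordered vertex set. If $s\leq t$ are marked vertices of $g$, we
write $g|_{[s,t]}$ for the induced coloured graph, renumbered to start at $0$.

Let $A_k$ be the set of coloured graphs with $k+1$ marked vertices, and put
$d_\bot(g)=g|_{[v_1,n]}$ and $d_\top(g)=g|_{[0,v_{k-1}]}$. We call $j_!(A)$ a
{\em free decomposition space of coloured graphs}. Let $T_n$ be the finite set
of coloured graphs of degree $n$; it is nonempty precisely when $n$ belongs to
the monoid generated by $S$. The incidence coalgebra is
$\Q T=\bigoplus_n\Q T_n$, with
$$
\Delta_{i,n-i}(g)=
\begin{cases}
g|_{[0,i]}\otimes g|_{[i,n]} & \text{if $i$ is marked,}\\
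0 & \text{otherwise.}
\end{cases}
$$
\end{blanko}

\begin{lemma}\label{lem:t}
Let $N_n$ be the number of colourings in degree $n$. The elements
$$
t_n:=\frac1{N_n}\sum_{g\in T_n}g
$$
form a full sequence of divided powers in $\Q T$.
\end{lemma}

\begin{proof}
Given $g'\in T_i$ and $g''\in T_j$, a graph $g$ with
$\Delta_{i,j}(g)=g'\otimes g''$ is specified by the colours of the pairs $(s,t)$
with $s<i<t$. There are $N_{i+j}/(N_iN_j)$ choices for these. Fullness is clear.
\end{proof}

The next lemma expresses that $\Q T$ is cofree. Its proof is an instance of the
argument of Loday and Ronco~\cite{LR2} for unital infinitesimal bialgebras.

\begin{lemma}\label{lem:fill}
Every cocycle of degree $n$ in $\Q T$ has the form $\partial h$ with
$h\in\Q T_n$.
\end{lemma}

\begin{proof}
Choose a default colour in each $\Omega_d$. For $g'\in T_i$ and
$g''\in T_{n-i}$, let $\mu(g'\otimes g'')\in T_n$ be obtained by identifying the
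last vertex of $g'$ with the first vertex of $g''$, and giving default colours
to all new pairs. On $\Q T_i\otimes\Q T_{n-i}$ we then have
$$
\Delta_{i,n-i}\circ\mu=\id,\qquad
\Delta_{l,n-l}\circ\mu=(\id\otimes\mu)\circ(\Delta_{l,i-l}\otimes\id)
\quad\text{for } 0<l<i .
$$
Suppose $z$ is a cocycle with $z_l=0$ for all $l<i$, and put $h=\mu(z_i)$. Then
$\Delta_{i,n-i}h=z_i$, and \eqref{eq:cocycle} gives $\Delta_{l,n-l}h=0$ for
$0<l<i$. So the cocycle $z-\partial h$ vanishes at all indices up to and
including $i$. Repeat this for $i=1,\ldots,n-1$.
\end{proof}

\subsection{The coalgebras spanned by class sums}

For $F\subset T_n$ we write $[F]$ for the sum of its elements. Suppose each
$T_n$ is partitioned into classes whose sums span a subcoalgebra. Then the
coefficient of $[F']\otimes[F'']$ in $\Delta[F]$ is a natural number: it counts
the graphs in $F$ that can be cut into a fixed $g'\in F'$ and a fixed
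$g''\in F''$.

\begin{thm}\label{thm:classes}
For a coalgebra $C$, the following are equivalent.
\begin{enumerate}
\item $C$ contains a full sequence of divided powers.
\item There are a free decomposition space of coloured graphs, and a partition
of each $T_n$, such that the class sums span a subcoalgebra of $\Q T$ isomorphic
to $C$.
\end{enumerate}
If these conditions hold and $C_1\neq0$, one can take $S=\{1\}$.
\end{thm}

\begin{proof}
If (2) holds, then each $t_n$ is a combination of class sums, and (1) follows
from Lemma~\ref{lem:t}.

Conversely, let $(e_n)$ be a full sequence of divided powers. If $e_i$ and $e_j$
are nonzero then so is $e_{i+j}$. The degrees in which $C$ is nonzero therefore
form a monoid, and we let $S$ be any set of positive integers generating it. By
induction on $n$ we construct the set $\Omega_n$, a partition of $T_n$, and an
isomorphism $\iota$ from $C_n$ to the span of the class sums, such that
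\begin{equation}\label{eq:iota}
\iota(e_n)=t_n,\qquad \partial\circ\iota=(\iota\otimes\iota)\circ\partial .
\end{equation}
Note that $T_n$ depends only on $\Omega_1,\ldots,\Omega_n$. There is nothing to
do in degree $0$. If $C_n=0$, then $T_n$ is empty, and we let $\Omega_n$ be a
singleton.

Suppose $r:=\dim C_n>0$. Let $\bar T_n$, $\bar N_n$, $\bar t_n$ be defined by
provisionally taking $\Omega_n$ to be a singleton. For $c\in C_n$, the family
$(\iota\otimes\iota)\partial c$ is a cocycle, since $\iota$ respects the
comultiplication in degrees less than $n$. For $c=e_n$ this cocycle is
$\partial\bar t_n$. Extend $e_n$ to a basis $e_n,c_2,\ldots,c_r$ of $C_n$.
Applying Lemma~\ref{lem:fill} to $c_2,\ldots,c_r$, we get a linear map
$\bar\iota\colon C_n\to\Q\bar T_n$ with
$$
\bar\iota(e_n)=\bar t_n,\qquad
\partial\circ\bar\iota=(\iota\otimes\iota)\circ\partial .
$$

Put $c_1:=-(c_2+\cdots+c_r)$. For any rational $\varepsilon>0$, the elements
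$$
f_k:=\tfrac1r\,e_n+\varepsilon c_k,\qquad 1\leq k\leq r,
$$
form a basis of $C_n$ with sum $e_n$. Write
$$
\bar\iota(f_k)=\frac1{\bar N_n}\sum_{g\in\bar T_n}p_k(g)\,g .
$$
Then $\sum_kp_k(g)=1$ for every $g$, and $p_k(g)\to1/r$ as $\varepsilon\to0$.
Fix $\varepsilon$ so that all the finitely many numbers $p_k(g)$ are positive,
and let $m$ be a common denominator for them.

Now let $\Omega_n$ have $m$ elements. The only pair of length $n$ is $(0,n)$, so
$T_n=\bar T_n\times\Omega_n$ and $N_n=m\bar N_n$. For each $g\in\bar T_n$ choose
a partition
$$
\Omega_n=\Omega_{g,1}\sqcup\cdots\sqcup\Omega_{g,r}
\qquad\text{with}\qquad |\Omega_{g,k}|=m\,p_k(g),
$$
and set
$$
F_k:=\{(g,\omega)\mid\omega\in\Omega_{g,k}\},\qquad
\iota(f_k):=\frac1{N_n}[F_k].
$$
The $F_k$ are nonempty and partition $T_n$. So $\iota$ is an isomorphism onto
the span of the class sums, and $\iota(e_n)=t_n$. Forgetting the colour of
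$(0,n)$ takes $\iota(f_k)$ to $\bar\iota(f_k)$. This colour is discarded by every
cut at an inner vertex, so $\partial\iota(f_k)=\partial\bar\iota(f_k)$, which
gives \eqref{eq:iota}.
\end{proof}

\begin{cor}\label{cor:hopf}
The underlying coalgebra of every Hopf algebra $H$ satisfies the conditions of
Theorem~\ref{thm:classes}. In particular, $H$ has a homogeneous basis in which
the comultiplication has coefficients in $\N$, and a homogeneous basis in which
the multiplication has coefficients in $\N$.
\end{cor}

\begin{proof}
Put $R=H^*$. We need a character of $R$ that is nonzero on each nonzero $R_n$.
The abelianization $R^{\mathrm{ab}}$ is a commutative connected graded Hopf
algebra over $\Q$. By Leray's theorem (see \cite[\S1.7]{GR}) it is a polynomial
algebra on homogeneous generators. Take the character that sends all these
generators to $1$. The algebras $R$ and $R^{\mathrm{ab}}$ have the same
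indecomposables, so if $R_n\neq0$, then $n$ is a sum of degrees of generators.
There is then a monomial of degree $n$, and the character takes the value $1$ on
it. The last assertion follows by applying the first to $H^*$ and taking the
dual basis.
\end{proof}

\section{Main theorem}

We first establish two constraints on an arbitrary positive basis. We then
construct the Hopf algebra $E$ and show that it cannot meet them.

\subsection{Constraints on a positive basis}

In this subsection, $B$ is a Hopf algebra over $\R$ with a positive basis $\BB$.

\begin{blanko}{Cuts.}
For $b\in\BB$ of degree $n$, put
$$
\Cut(b):=\{\,i\mid\Delta_{i,n-i}(b)\neq0\,\}\subset\{0,\ldots,n\}.
$$
For $I\subset\N$, let $B_n[I]$ be the span of the basis elements $b$ of degree
$n$ with $\Cut(b)\subset I$. For $n\geq1$, the space
$$
P_n:=B_n[\{0,n\}]
$$
is the span of the primitive basis elements of degree $n$. We have $P_1=B_1$.
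In general $P_n$ is smaller than the space of all primitive elements of degree
$n$.
\end{blanko}

\begin{lemma}\label{lem:cuts}
If $c\in\BB$ occurs in a product $bb'$ of basis elements, then every basis tensor
that occurs in $\Delta(c)$ also occurs in $\Delta(b)\Delta(b')$. Consequently
$$
B_m[I]\cdot B_n[J]\subset B_{m+n}[I+J].
$$
\end{lemma}

\begin{proof}
Write $bb'=\sum_c\gamma_c\,c$. In the identity
$\Delta(b)\Delta(b')=\sum_c\gamma_c\,\Delta(c)$ all coefficients are
nonnegative, so nothing cancels on the right. Comparing degrees, we get
$\Cut(c)\subset\Cut(b)+\Cut(b')$ whenever $\gamma_c\neq0$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\g$ be a graded complex Lie algebra generated in degree~$1$, and let
$\phi\colon\g\to B$ be a degree-preserving homomorphism of real Lie algebras,
where $B$ has the commutator bracket. Then $\phi(\g_d)\subset P_d$ for all
$d\geq1$.
\end{prop}

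\begin{proof}
We use induction on $d$, the case $d=1$ being automatic. For $d\geq2$ the space
$\g_d$ is spanned over $\R$ by brackets $[u,v]$ with $u\in\g_1$ and
$v\in\g_{d-1}$. Suppose that a basis element $b$ which is not primitive occurs
in $\phi[u,v]$.

By induction $\phi(u)\in P_1$ and $\phi(v)\in P_{d-1}$. So $b$ occurs in $xy$ or
in $yx$, for some primitive basis elements $x$ and $y$ of degrees $1$ and $d-1$.
Both products have reduced comultiplication $x\otimes y+y\otimes x$. By
Lemma~\ref{lem:cuts}, the reduced comultiplication of $b$ is a combination of
$x\otimes y$ and $y\otimes x$. It is nonzero, so $b$ determines the unordered
pair $\{x,y\}$. In other words, $b$ occurs in no product of two primitive basis
elements other than $xy$ and $yx$. By expanding a commutator we deduce:
\begin{quote}
$(*)$\quad if $u'\in\g_1$ and neither $x$ nor $y$ occurs in $\phi(u')$, then $b$
does not occur in $\phi[u',v']$ for any $v'\in\g_{d-1}$.
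\end{quote}
We get a contradiction by writing $[u,v]=[u',v']$ with $u'$ as in $(*)$.

Suppose $d>2$. The coefficient of $x$ in $\phi(\zeta u)$ is a real linear
function of $\zeta\in\CC$, so it vanishes for some $\zeta\neq0$. The element $y$
has degree greater than $1$ and does not occur in $\phi(\zeta u)$ either. Take
$u'=\zeta u$ and $v'=\zeta^{-1}v$.

Suppose $d=2$. Since $[u,v]\neq0$, the space $\CC u+\CC v$ has real dimension
$4$. It therefore contains a vector $u'\neq0$ such that the coefficients of $x$
and $y$ in $\phi(u')$ both vanish. Choose $v'$ in the same space with
$u'\wedge v'=u\wedge v$ over $\CC$. Then $[u',v']=[u,v]$.
\end{proof}

The complex structure is needed here. In the free algebra on two primitive
generators $x,y$ of degree $1$, the words form a positive basis with $P_2=0$,
although $[x,y]\neq0$.

\subsection{The Hopf algebra \texorpdfstring{$E$}{E}}

\begin{blanko}{Linear data.}
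Put $K=\Q(\sqrt{-1})$, and consider the following graded $K$-vector spaces:
$$
\begin{array}{llll}
L, & \text{with basis } \ell_s & (0\leq s\leq22), & \deg\ell_s=-s,\\[2pt]
M, & \text{with basis } m_a & (9\leq a\leq15), & \deg m_a=a,\\[2pt]
M', & \text{with basis } m'_a & (9\leq a\leq15), & \deg m'_a=32-a.
\end{array}
$$
We regard $M'$ as the dual of $M$, with $\langle m_a,m'_b\rangle=\delta_{ab}$.
(The numbers are chosen only to keep apart the degrees appearing in
\eqref{eq:sums} below.)

Let $\nn(L)$ and $\nn(M)$ be the Lie algebras spanned by the $K$-linear
endomorphisms of positive degree. They are Lie algebras of strictly triangular
matrices, and hence generated in degree $1$. So the same is true of
$$
\g:=\nn(L)\times\nn(L)\times\nn(M).
$$
The Lie algebra $\nn(M)$ acts on $M'$ by minus the transpose, and this action
respects the gradings. Let
$$
V\subset L\otimes_KM,\qquad V'\subset L\otimes_KM'
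$$
be the parts of positive degree. They are graded $\g$-modules as follows. The
first factor of $\g$ acts on $V$ through $L$, and trivially on $V'$. The second
acts on $V'$ through $L$, and trivially on $V$. The third acts on both, through
$M$ and $M'$. Both modules are generated in degree $1$. We abbreviate
$\ell\otimes m$ to $\ell m$.

From now on $\g$, $V$, and $V'$ are regarded as defined over $\Q$, and unadorned
tensor products are over $\Q$. Contraction gives a map
$$
\tr\colon V\otimes V'\to L\otimes_KL,\qquad
\ell m\otimes\ell'm'\mapsto\langle m,m'\rangle\,\ell\otimes\ell' .
$$
It is $\g$-equivariant, where the third factor of $\g$ acts trivially on the
target. For $b<a$ in $\{9,12,15\}$, put
$$
w_{ab}:=\ell_{b-1}m_b\otimes\ell_{31-a}m'_a\ \in\ V_1\otimes V'_1 .
$$
Let $W\subset V\otimes V'$ be the $\g$-submodule generated by these three
elements. They lie in the kernel of $\tr$, so
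\begin{equation}\label{eq:trace}
\tr(W)=0 .
\end{equation}
\end{blanko}

\begin{blanko}{Definition of $E$.}
Let $\OO:=\Sym(V\oplus V'\oplus W)$, and write $\widehat w$ for the generator
corresponding to $w\in W$. We make $\OO$ a commutative Hopf algebra by letting
$V$ and $V'$ be primitive and putting
$$
\Delta(\widehat w)=\widehat w\otimes1+w+1\otimes\widehat w ,
$$
where the middle term lies in $V\otimes V'\subset\OO\otimes\OO$. This is
coassociative because $V$ and $V'$ are primitive.

The action of $\g$ on the generators extends to an action on $\OO$ by
derivations. These are also coderivations, as one checks on generators. We can
therefore form the semidirect product Hopf algebra~\cite{Molnar}
$$
E:=\OO\rtimes U(\g).
$$
As a coalgebra it is $\OO\otimes U(\g)$. Both factors are Hopf subalgebras, and
$[\xi,f]=\xi\cdot f$ for $\xi\in\g$ and $f\in\OO$. The spaces $\g,V,V',W$ are
finite-dimensional and positively graded, so $E$ is connected and of finite
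type. As an algebra, it is generated by $\g_1$, $V_1$, $V'_1$ and the three
elements $\widehat w_{ab}$ of degree $2$.
\end{blanko}

The proof uses two three-term relations in degree $32$, one among elements and
one among linear forms.

\begin{blanko}{Three elements.}
For $b<a$ in $\{9,12,15\}$, consider the elementary matrices
$$
\eta\colon\ell_{b-1}\mapsto\ell_0,\qquad
\eta'\colon\ell_{31-a}\mapsto\ell_0,\qquad
\xi\colon m_b\mapsto m_a,
$$
in the first, second, and third factor of $\g$ respectively. Their degrees are
$b-1$, $31-a$, and $a-b$. Put
\begin{equation}\label{eq:z}
z_{ab}:=[\xi,[\eta,[\eta',\widehat w_{ab}]]]\ \in\ E_{32}.
\end{equation}
Since $\xi\cdot m'_a=-m'_b$, this is the generator of $\OO$ corresponding to
\begin{equation}\label{eq:ztensor}
\xi\cdot(\ell_0m_b\otimes\ell_0m'_a)
=\ell_0m_a\otimes\ell_0m'_a-\ell_0m_b\otimes\ell_0m'_b\ \in\ W .
\end{equation}
It follows that
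\begin{equation}\label{eq:zrel}
z_{15,9}=z_{15,12}+z_{12,9}.
\end{equation}
\end{blanko}

\begin{blanko}{Three linear forms.}
Let $\theta\colon V\otimes V'\to\Q$ send $w$ to the real part of the coefficient
of $\ell_0\otimes\ell_0$ in $\tr(w)$. It vanishes on $V_d\otimes V'_{32-d}$
unless $9\leq d\leq15$. Let $\pi\colon E\to V$ and $\pi'\colon E\to V'$ be the
coalgebra homomorphism $\id\otimes\epsilon\colon E\to\OO$ followed by the
projections to the summands $V$ and $V'$ of $\Sym^1$. With $\tau$ denoting the
interchange of tensor factors, define linear forms on $E_{32}$ by
$$
\lambda_d:=\theta\circ(\pi\otimes\pi')\circ
(\Delta_{d,32-d}-\tau\circ\Delta_{32-d,d}),
$$
and group them as
$$
\Lambda_9:=\lambda_9+\lambda_{10},\qquad
\Lambda_{12}:=\lambda_{11}+\lambda_{12}+\lambda_{13},\qquad
\Lambda_{15}:=\lambda_{14}+\lambda_{15}.
$$
\end{blanko}

\begin{lemma}\label{lem:forms}
We have $\Lambda_9+\Lambda_{12}+\Lambda_{15}=0$ on all of $E_{32}$, and
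$\Lambda_{15}(z_{15,9})=1$.
\end{lemma}

\begin{proof}
The sum of the three forms is
$\theta\circ(\pi\otimes\pi')\circ(\Delta-\tau\Delta)$. Since $\id\otimes\epsilon$
is a coalgebra homomorphism, it is enough to show that this vanishes on each
product $f$ of generators of $\OO$. Only the component of $\Delta(f)$ in
$\Sym^1\otimes\Sym^1$ matters. If $f$ has three or more factors, or lies in
$V\oplus V'$, this component is zero. If $f=f_1f_2$ has two factors, it is
$f_1\otimes f_2+f_2\otimes f_1$, which is fixed by $\tau$. If $f=\widehat w$, it
is $w$. In this last case $(\pi\otimes\pi')(\tau w)=0$, so the value is
$\theta(w)$, which vanishes by \eqref{eq:trace}.

For the second claim, the two terms of \eqref{eq:ztensor} for $(a,b)=(15,9)$
have bidegrees $(15,17)$ and $(9,23)$. So $\lambda_{15}(z_{15,9})=1$ and
$\lambda_{14}(z_{15,9})=0$.
\end{proof}

\subsection{Nonexistence of a positive basis}

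\begin{thm}\label{thm:main}
Let $B$ be a Hopf algebra over $\R$ containing $E\otimes\R$ as a Hopf subalgebra,
and suppose there is a coalgebra retraction $\rho\colon B\to E\otimes\R$. Then
$B$ has no positive basis. In particular $E$ has no positive basis, over $\Q$ or
over $\R$.
\end{thm}

\begin{proof}
Suppose $\BB$ is a positive basis of $B$. Since $K\otimes\R=\CC$, the Lie algebra
$\g\otimes\R$ is a complex Lie algebra generated in degree $1$. By
Proposition~\ref{prop:rigid} we have $\g_d\subset P_d$ for all $d$. Trivially
$\widehat w_{ab}\in B_2[\{0,1,2\}]$. Expanding the commutators in \eqref{eq:z}
and applying Lemma~\ref{lem:cuts}, we find $z_{ab}\in B_{32}[I_{ab}]$, where
$$
I_{ab}:=\{0,1,2\}+\{0,\,b-1\}+\{0,\,31-a\}+\{0,\,a-b\}.
$$
The set $I_{ab}$ is invariant under $d\mapsto32-d$. Its elements are obtained by
adding $0$, $1$, or $2$ to one of the numbers
\begin{equation}\label{eq:sums}
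0,\quad a-b;\qquad b-1,\quad a-1;\qquad 31-a,\quad 31-b,\quad 30-(a-b),\quad 30 .
\end{equation}
The first two are at most $6$, and the last four are at least $16$. So an element
of $I_{ab}$ between $9$ and $15$ differs by at most $1$ from $a$ or from $b$.

Extend the forms $\lambda_d$ and $\Lambda_c$ to $B_{32}$ by extending scalars and
composing with $\rho$. Lemma~\ref{lem:forms} remains true on $B_{32}$. As $\rho$
is a coalgebra homomorphism, $\lambda_d$ vanishes on a basis element $h$ whenever
neither $d$ nor $32-d$ belongs to $\Cut(h)$. By the previous paragraph,
\begin{equation}\label{eq:vanish}
\Lambda_c\ \text{ vanishes on }\ B_{32}[I_{ab}]
\qquad\text{whenever }\{a,b,c\}=\{9,12,15\}.
\end{equation}

Let $h$ be any basis element occurring in $z_{15,9}$. Then
$h\in B_{32}[I_{15,9}]$, so $\Lambda_{12}(h)=0$. By \eqref{eq:zrel}, it also
occurs in $z_{12,9}$ or in $z_{15,12}$. In the first case \eqref{eq:vanish} gives
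$\Lambda_{15}(h)=0$. In the second case it gives $\Lambda_9(h)=0$, and since the
three forms add up to zero, again $\Lambda_{15}(h)=0$.

Thus $\Lambda_{15}$ vanishes on every basis element occurring in $z_{15,9}$.
This contradicts $\Lambda_{15}(z_{15,9})=1$.
\end{proof}

\begin{cor}\label{cor:stable}
For every Hopf algebra $H$, the Hopf algebra $E\otimes H$ has no positive basis.
It is not isomorphic, as a graded bialgebra, to an incidence bialgebra of a
graded decomposition space.
\end{cor}

\begin{proof}
The counit of $H$ provides the retraction. The second statement follows from the
first by \ref{incidence}.
\end{proof}

\section{Miscellaneous results}

\subsection{Subalgebras and quotients}

The proof of Theorem~\ref{thm:main} used the inclusion of $E$ for the relation
among elements, and the retraction for the relation among forms. Neither can be
omitted.

\begin{prop}\label{prop:sub}
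Every Hopf algebra $H$ is a Hopf subalgebra of one with a positive basis, and a
quotient of one with a positive basis. The former can be chosen so that its
underlying coalgebra is the incidence coalgebra of a free decomposition space of
words.
\end{prop}

\begin{proof}
Let $H_+$ be the augmentation ideal, let $Q=\bigoplus_kH_+^{\otimes k}$ with
deconcatenation, and let $p\colon Q\to H_+$ be the projection. A homomorphism
from a connected graded coalgebra to $Q$ is uniquely determined by its composite
with $p$, and this composite can be any degree-preserving linear map.

By Newman and Radford~\cite{NR} (see also \cite{Hoffman,LR2}), the associative
multiplication of $H_+$ makes $Q$ a Hopf algebra under the quasi-shuffle product.
For letters $a,b$ and words $u,v$, it is given recursively by
$$
au*bv=a(u*bv)+b(au*v)+(a\cdot b)(u*v).
$$
Corollary~\ref{cor:hopf} gives a homogeneous basis of $H_+$ in which the
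multiplication has coefficients in $\N$. The words in this basis form a positive
basis of $Q$.

Let $\psi\colon H\to Q$ be the coalgebra homomorphism for which $p\psi$ is the
projection $H\to H_+$. It is injective. The coalgebra homomorphisms
$H\otimes H\to Q$ given by $\psi(hh')$ and by $\psi(h)*\psi(h')$ have the same
composite with $p$, so they agree, and $\psi$ is a Hopf algebra homomorphism. To
present $H$ as a quotient, apply this to $H^*$ and dualize.
\end{proof}

\section{Examples}

\subsection{Class sums}

\begin{blanko}{Polynomials.}
Take $S=\{1\}$, two colours in length $1$, and one colour in every other length.
Coloured graphs are then words in two letters. Partition them by the number of
occurrences of each letter. The class sums span the coalgebra $\Q[x,y]$, in the
basis $x^ay^b/a!\,b!$.

Passing to class sums cannot be avoided here. Suppose the graded coalgebra
$\Q[x,y]$ were the incidence coalgebra of $j_!(A)$ for a presheaf of sets $A$.
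The image of $\Delta_{1,1}$ would be spanned by tensor products of basis
elements. But this image is the $3$-dimensional space of symmetric tensors,
which contains only two such products.
\end{blanko}

\begin{blanko}{A relation with a sign.}
Let the two letters be $\pm1$, and partition the words $s_1\cdots s_n$ by the
value of $\sum_i(-1)^is_i$. The class of a concatenation is determined by the
classes of its factors, so the class sums span a subcoalgebra. The dual algebra
is generated by the linear forms $x(s)=1$ and $y(s)=s$ on letters. The classes in
degree $2$ are $\{++,--\}$, $\{+-\}$, and $\{-+\}$, and $xy+yx$ vanishes on all
three sums. There are $n+1$ classes in degree $n$, so the dual algebra is
$\Q\langle x,y\rangle/(xy+yx)$.
\end{blanko}

\begin{blanko}{Algebras with a point.}
More generally, Theorem~\ref{thm:classes} applies to the dual of any algebra that
maps onto $\Q[t]$, with $t$ in degree $1$. For instance, the homogeneous
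coordinate ring of a projective variety with a rational point has a basis whose
structure constants count extensions of pairs of coloured graphs.

Some hypothesis is necessary. In the exterior algebra on two generators, any
basis $b,b'$ in degree $1$ satisfies $bb'=-b'b\neq0$, so no homogeneous basis has
nonnegative structure constants.
\end{blanko}

\end{document}
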